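# The Sommerfeld Enhancement for Every Scalar Multiplet of the Scotogenic Model: a Sum Rule in the Dark Matter Mass

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive the Sommerfeld enhanced annihilation cross sections of scalar dark matter (DM) analytically for every multiplet $(J,Y=1/2)$ of the generalized scotogenic model, keeping $W$, $Z$ and photon exchange and the mass splittings. At fixed velocity the Sommerfeld factors are boundary values of an analytic function of the DM mass. This gives a sum rule for the mass-averaged cross sections, in which the splittings enter only through an explicit error bound. We also prove that, for large mass and fixed splittings, the cross sections follow a closed formula at all but a vanishing fraction of masses. The formula has a nonzero floor and fixed $\gamma\gamma:\gamma Z:ZZ:WW$ ratios. Both results scale with the multiplet as $(2J+1)[J(J+1)]^3$ at large $J$.

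## 1 Introduction

Cherenkov telescopes probe DM with masses from one to hundreds of TeV. If such DM has electroweak charge, gauge boson exchange distorts the wavefunction of a slow pair and can raise its annihilation rate by orders of magnitude [1,2]. This Sommerfeld enhancement (SE) is a coupled-channel effect, with resonances and dips [3] that depend on the mass splittings in the multiplet.

The scotogenic model [4] links DM to radiative neutrino masses, and its scalar doublet can be replaced by any even-dimensional multiplet. Chowdhury and Nasri [5] computed the SE numerically for the doublet and the quartet, with photon exchange dropped, at minimal and maximal splittings. They found larger rates for the quartet and inferred that the trend continues.

Other work treats the doublet in detail [6], the relic density of larger complex multiplets [7,8], and the present-day signal of real multiplets [9,10]. The signal calculations are numerical. A recent study of all complex multiplets uses a parametric estimate of the SE [11]. On the analytic side, Slatyer found an approximate solution for two states and one mediator [12]. It has also been argued that a slow pair evolves adiabatically into the most attractive channel [13], which is the isospin singlet [14]. We know of no proven formula for a general multiplet in the broken phase.

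Here we prove two such formulas. Theorem 1 gives the average over a window of masses, with explicit error, and to our knowledge it has no earlier counterpart for the SE. Theorem 2 gives the value at almost every large mass. It turns the adiabatic picture into a theorem and extends the resonance shape of [12] to all multiplets.

The averaging is inspired by Gailitis averages [15] and by quark–hadron duality [16,17], from which we borrow contour weights that vanish at the endpoints. Those averages are over energy, whereas ours is over the particle mass. The positivity that we use is known for Weyl functions of indefinite strings [18].

Section 2 defines the model. Section 3 sets up the SE and establishes analyticity in the mass. Section 4 contains the two theorems and their consequences, and section 5 concludes. Two appendices supply the single-channel estimates.

## 2 The Model

### 2.1 The Scalar Potential and the Particle States

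Let $\Delta$ be a $Z_2$-odd scalar with half-integer isospin $J$ and hypercharge $1/2$. We write
$$n=2J+1,\qquad C=J(J+1).$$
The components of $\Delta$ and its conjugate form $2n$ states $|m,y\rangle$, with $T^3=m$, $Y=y=\pm\frac12$ and $Q=T^3+Y$. We choose phases so that $T^\pm=T^1\pm iT^2$ have non-negative entries.

The potential of [5] has three couplings $\alpha,\beta,\gamma$ to the Higgs doublet. After symmetry breaking they give
$$
\mathcal M^2=M_0^2+\frac{v_0^2}{2}\Big[\alpha-\beta\,T^3Y-|\gamma|\,(T^+R^-+T^-R^+)\Big],\tag{2.1}
$$
where $R^\pm$ shifts $y$ by $\pm1$ with unit entries. The sign of $\gamma$ has been absorbed in a phase. The last term mixes the two states of each charge $|Q|<J+\frac12$.

### 2.2 Scalar Dark Matter

For $|\gamma|>|\beta|/2$ the lightest state is
$$|S\rangle=\tfrac1{\sqrt2}\big(|-\tfrac12,\tfrac12\rangle+|\tfrac12,-\tfrac12\rangle\big).$$
This is the DM, and we call its mass $M$. The splitting matrix is $\delta=(\mathcal M^2-M^2)/2M$, to which the diagonal radiative splitting [8] may be added. We assume throughout that $\gamma\ne0$ and that $S$ is strictly the lightest state.

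## 3 Sommerfeld Enhancement with Arbitrary Scalar Multiplets

### 3.1 The 2-particle states, potential and annihilation matrix

The $2n$ states form a real representation. A 2-particle state can therefore be written as a matrix $X$, and a generator acting on the second particle becomes $X\to-XT$. We use the bilinear product $X\cdot X'=\mathrm{tr}\,X^TX'$.

The DM pair is $s=|S\rangle\langle S|$. It mixes only with the symmetric matrices that commute with $Q$ and are invariant under $(m,y)\to(-m,-y)$. We work in this space, which has dimension $3(J+\frac12)$.

With $Z=T^3-s_W^2Q$, the potential is
$$
V(r)=-\sum_{b=W,Z,\gamma}K_b\frac{e^{-m_br}}{r},\tag{3.1}
$$
$$
K_WX=\frac{\alpha_2}{2}(T^+XT^-+T^-XT^+),\qquad K_ZX=\frac{\alpha_2}{c_W^2}ZXZ,\qquad K_\gamma X=\alpha_{\rm em}QXQ .
$$
The splittings act as $\Lambda X=\delta X+X\delta$. We write $\Lambda=D_0/M+D_1$, where $D_0$ and $D_1$ are real, symmetric and independent of $M$, with $D_0\ge0$ and $D_0s=D_1s=0$. At fixed scalar couplings $D_0$ is the tree-level part. At fixed physical splittings $D_0=0$. Both cases are covered.

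At short distance $V\simeq-K/r$, where $K=\sum_bK_b$ acts as $KX=\alpha_2T^aXT^a+\alpha_1YXY$ and $\alpha_1=\alpha_2t_W^2$. Three of its eigenvectors matter for annihilation:
$$
e_0=\frac{\mathbb 1}{\sqrt{2n}},\qquad e_1=\frac{T^3Y}{\sqrt{nC/6}},\qquad e_2=\frac{(T^3)^2-C/3}{\sqrt{2nC(4C-3)/45}} .
$$
The last is absent for the doublet. They have isospin $I=0,1,2$ and eigenvalues
$$
a_I=\alpha_2\big[C-\tfrac12I(I+1)\big]+\tfrac14\alpha_1 .\tag{3.2}
$$
The largest eigenvalue of $K$ in our space is $a_0$, and it is simple.

### 3.2 Sommerfeld enhanced annihilation cross section

Let each particle have centre-of-mass velocity $v>0$, so that $v_{\rm rel}=2v$, and put $k=Mv$. The S-wave equation is $\mathcal L_M\psi=0$, with
$$
\mathcal L_M=-\partial_r^2+D_0+M\,[D_1+V(r)]-M^2v^2 .\tag{3.3}
$$
We assume that the pair is below threshold, meaning $\Lambda>Mv^2$ on $s^\perp$. The physical solution is real, vanishes at $r=0$, and tends to $s\sin(kr+\delta_\psi)$. The Sommerfeld matrix is
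$$
\mathcal S_{xy}=\frac{(x\cdot\psi'(0))\,(y\cdot\psi'(0))}{k^2},\qquad \mathcal S[x]=\mathcal S_{xx}.
$$

The threshold amplitude into transverse gauge bosons $a,b$ is $\{t_a,t_b\}$, where the generators $t_a$ include their couplings. Hence $\sigma v_{\rm rel}=\sum_{ab}\mathcal S[\{t_a,t_b\}]/32\pi M^2$, which gives
$$
\begin{aligned}
\sigma_{WW}v_{\rm rel}&=\frac{\pi\alpha_2^2}{M^2}\,\mathcal S[C-(T^3)^2],&
\sigma_{ZZ}v_{\rm rel}&=\frac{2\pi\alpha_2^2}{c_W^4M^2}\,\mathcal S[Z^2],\\
\sigma_{\gamma Z}v_{\rm rel}&=\frac{4\pi\alpha_2\alpha_{\rm em}}{c_W^2M^2}\,\mathcal S[QZ],&
\sigma_{\gamma\gamma}v_{\rm rel}&=\frac{2\pi\alpha_{\rm em}^2}{M^2}\,\mathcal S[Q^2].
\end{aligned}\tag{3.4}
$$
Their sum is diagonal in isospin:
$$
\sigma v_{\rm rel}=\frac{\pi\alpha_2^2}{M^2}\sum_Ig_I\,\mathcal S[e_I],\tag{3.5}
$$
$$
g_0=n\big(\tfrac43C^2+\tfrac14t_W^4\big),\qquad g_1=\tfrac23nC\,t_W^2,\qquad g_2=\tfrac2{15}nC(4C-3).
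$$
Longitudinal and Higgs final states can only add to this rate. All results below are statements about eqs. (3.3)–(3.5).

### 3.3 Analyticity in the DM mass

Replace $M$ by $z=|z|e^{i\theta}$ with $0<\theta<\pi$. For $\phi(0)=0$, define $q_z(\phi)=\int\bar\phi\cdot\mathcal L_z\phi\,dr$. The potential drops out of the imaginary part of $q_z/z$:
$$
-\mathrm{Im}\,\frac{q_z(\phi)}{z}=\frac{\sin\theta}{|z|}\int_0^\infty\Big(|\phi'|^2+\bar\phi\cdot D_0\phi+|z|^2v^2|\phi|^2\Big)dr .\tag{3.6}
$$
The form $q_z$ is thus coercive on $H^1_0$, and Hardy's inequality makes it bounded. By the Lax–Milgram lemma, $\mathcal L_z$ has a Dirichlet inverse $G_z$, which is analytic in the upper half plane.

Let $\|f\|_*$ be the norm dual to $\|\phi'\|_{L^2}$. It equals the $L^2$ norm of $\int_r^\infty f$. Equation (3.6) implies
$$
\Big|\int f_1\cdot G_zf_2\Big|\le\frac{\|f_1\|_*\|f_2\|_*}{\sin\theta},\qquad \mathrm{Im}\Big(z\int\bar f\cdot G_zf\Big)\ge0 .\tag{3.7}
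$$

Let $\Psi_y$ be the decaying solution of $\mathcal L_z\Psi=0$ with $\Psi(0)=y$. For real $x,y$ define
$$
h_{xy}(z)=\lim_{r\to0}\big[z^{-1}x\cdot\Psi_y'(r)+x\cdot Ky\,\ln m_Wr\big].
$$
Integrating by parts shows that $\mathrm{Im}\,h_{xx}$ is the right side of (3.6) with $\phi=\Psi_x$. So $h$ is a Herglotz function: it is analytic with positive imaginary part.

Below threshold, $G_z$ and $h$ continue meromorphically across the real axis. To see this, drop $W$ and $Z$ exchange. The $s$ channel is then free, and all other channels are closed and have a meromorphic resolvent. The dropped terms decay exponentially, so the analytic Fredholm theorem applies.

On the real axis $\Psi_x\to c_xe^{ikr}s$. Flux conservation gives $\mathrm{Im}\,h_{xx}=v|c_x|^2$, and the Wronskian with $\psi$ gives $k|c_x|=|x\cdot\psi'(0)|$. Therefore
$$
\mathrm{Im}\,h_{xy}(M+i0)=v\,\mathcal S_{xy}(M).\tag{3.8}
$$
A real pole of $h$ would be a resonance whose width vanishes exactly. If one occurs, we count it in $\mathcal S$ as the delta function given by (3.8).

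We will also use the Poisson inequality, valid for any Herglotz function $H$:
$$
\frac1\pi\int\frac{L\,\mathrm{Im}\,H(M+i0)}{M^2+L^2}\,dM\le\mathrm{Im}\,H(iL).\tag{3.9}
$$

## 4 Result and Discussion

### 4.1 Mass-averaged cross sections

Take a window $[M_1,M_2]$ below threshold, with centre $M_c$ and half-width $\nu M_c$. We allow $M_1=0$ if $D_0=0$. An overline denotes the average over the window with weight
$$
w(M)=(M-M_1)^6(M_2-M)^6M^{-4}.
$$
For a unit eigenvector $x$ of $K$ with eigenvalue $a_x\ne0$, define
$$
\mu_x=\max\Big\{m_Z,\ \frac{m_W|K_Wx|+m_Z|K_Zx|+|D_1x|+|D_0x|/M_1+M_2v^2}{|a_x|}\Big\},\qquad \epsilon_x=\frac{\mu_x}{|a_x|M_c}.
$$
Thus $\epsilon_x$ is essentially the Bohr radius divided by the range of the weak force.

**Theorem 1.** *Let $x,y$ be unit eigenvectors of $K$ with $a_xa_y>0$. Then, for every $J$,*
$$
\Big|\,\overline{v\mathcal S_{xy}}-\pi\max(a_x,0)\;x\cdot y\,\Big|\le\pi\sqrt{a_xa_y}\;\eta(\nu)\,\epsilon_x\epsilon_y ,\tag{4.1}
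$$
*where $\eta(\nu)\le(3/\nu)^6$ and $\eta(1)<223$.*

*Proof.* We compare with the pure Coulomb problem. Write $V=-K/r+B(r)$, where $B=\sum_{b=W,Z}K_b\,\beta_b(r)$ and $\beta_b=(1-e^{-m_br})/r$.

Let $u_x=\xi K_1(\xi)$, where $K_1$ is the modified Bessel function, $\xi=2\sqrt{-za_xr}$ and $\mathrm{Re}\,\xi>0$. It solves $ru''=-za_xu$ with $u(0)=1$. Hence
$$
\mathcal L_z(u_xx)=U(r)\,u_xx,\qquad U(r)=D_0+z[D_1+B(r)]-z^2v^2 ,
$$
and $\Psi_y=u_yy-G_z(Uu_yy)$. The Wronskian of $u_xx$ with $\Psi_y$ gives the exact identity
$$
h_{xy}=-a_x\,(x\cdot y)\Big[\ln\frac{-za_x}{m_W}+2\gamma_E\Big]-\frac{x\cdot U(0)y}{z}\int u_xu_y\,dr+R,\tag{4.2}
$$
$$
R=-\int u_xu_y\;x\cdot[B(r)-B(0)]y\,dr+\frac1z\int(Uu_xx)\cdot G_z(Uu_yy)\,dr .
$$

On the positive real axis, the first term of (4.2) has imaginary part $\pi\max(a_x,0)\,x\cdot y$. In the second term, $\int u_xu_y$ is a constant divided by $z$, by scaling. The constant is real because $a_x$ and $a_y$ have the same sign. The second term therefore continues to a real function of $M$ and does not contribute.

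It remains to bound $R$ for $M_1\le|z|\le M_2$. Appendix A shows that
$$
\int r|u_x|^2dr\le\frac{3\pi}{2|za_x|^2\sin^5\theta},\qquad \|u_x\|_*^2\le\frac{3\pi}{2|za_x|^3\sin^5\theta}.\tag{4.3}
$$
For the first part of $R$ we use $|\beta_b(r)-m_b|\le m_b^2r/2$ and $\sum_bm_b^2|x\cdot K_by|\le\sqrt{a_xa_y}\,\mu_x\mu_y$.

For the second part, note that $\beta_b$ is positive, decreasing and convex. For $\phi(0)=0$ this gives
$$
\|(\beta_b\phi)'\|^2=\int\beta_b^2|\phi'|^2-\int\beta_b\beta_b''|\phi|^2\le m_b^2\|\phi'\|^2 .
$$
By duality $\|\beta_bu\|_*\le m_b\|u\|_*$, and so $\|Uu_xx\|_*\le|za_x|\mu_x\|u_x\|_*$. Equations (3.7) and (4.3) now give
$$
|R|\le\Big(\frac{3\pi}{4}+\frac{3\pi}{2}\Big)\frac{\mu_x\mu_y}{\sqrt{a_xa_y}\,|z|^2\sin^6\theta}.\tag{4.4}
$$

Finally we deform $\int wR\,dM$ onto the upper semicircle through $M_1$ and $M_2$. On it $|w|=(2\nu M_c)^6|z|^2\sin^6\theta$, which cancels the singular factors in (4.4). Multiplying by the arc length $\pi\nu M_c$ and dividing by $\int w\,dM$ gives (4.1), with
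$$
\eta(\nu)=\frac{144\pi}{\nu^6N(\nu)},\qquad N(\nu)=\int_{-1}^1\frac{(1-t^2)^6}{(1+\nu t)^4}\,dt .
$$
By convexity $N(\nu)\ge N(0)>0.68$, and $N(1)=128/63$. ∎

Inserting (4.1) into (3.5), we obtain
$$
\overline{M^2\sigma v_{\rm rel}}\simeq\frac{\pi^2\alpha_2^3}{v}\,\Sigma_J,\qquad \Sigma_J=\sum_Ig_I\frac{\max(a_I,0)}{\alpha_2}\ \xrightarrow{\,J\gg1\,}\ \frac{28}{15}\,nC^3 .\tag{4.5}
$$
For $J\ge3/2$ all three $a_I$ are positive, so the theorem also covers each channel in (3.4). For example,
$$
\overline{M^2\sigma_{\gamma\gamma}v_{\rm rel}}\simeq\frac{4\pi^2\alpha_{\rm em}^2n}{v}\Big[\Big(\frac C3+\frac14\Big)^2a_0+\frac C3a_1+\frac{C(4C-3)}{45}a_2\Big].\tag{4.6}
$$
At fixed window and couplings $\epsilon_{e_I}=O(J^{-2})$, so the relative error is $O(J^{-4})$ as long as $v$ is below threshold.

Table 1 lists $\Sigma_J$ and its singlet part $\Sigma_J^{(0)}=g_0a_0/\alpha_2$. All numbers in this paper are direct evaluations of the formulas, with $\alpha_2=0.034$ and $s_W^2=0.23$.

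| $n$ | 2 | 4 | 6 | 8 | 10 | 12 |
|---|---|---|---|---|---|---|
| $\Sigma_J$ | 1.27 | 315 | $6.8\times10^3$ | $5.5\times10^4$ | $2.7\times10^5$ | $1.0\times10^6$ |
| $\Sigma_J^{(0)}$ | 1.27 | 287 | $5.4\times10^3$ | $4.2\times10^4$ | $2.0\times10^5$ | $7.3\times10^5$ |

*Table 1: Coefficients of the mean and typical cross sections.*

**A large multiplet.** For $n=10$ take the window 80–240 TeV, which surrounds the thermal mass [8]. The gauge terms contribute 90 GeV to $\mu_{e_0}$. Hence $\mu_{e_0}\le150$ GeV whenever the remaining terms in its numerator total at most 50 GeV. For all such spectra, $\overline{\mathcal S[e_0]}=\pi a_0/v$ to better than 6%.

**Quartet against doublet.** The bound is much weaker for small multiplets, but it still proves the ordering found in [5]. Take the window $[0,L]$ with $L=30$ TeV, $v=10^{-3}$, $D_0=0$, and any excited pair thresholds between 0.04 and 1 GeV. We quote rates in units of $\pi^2\alpha_2^3/v$.

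For the quartet, $\mu_{e_0}<95$ GeV and $\eta\epsilon_{e_0}^2<0.53$. The singlet alone therefore gives $\overline{M^2\sigma v_{\rm rel}}>134$.

For the doublet, the normalized weight is at most $3L/(M^2+L^2)$, so (3.9) gives $\overline{v\mathcal S[x]}\le3\pi\,\mathrm{Im}\,h_{xx}(iL)$. Using $\int u_x^2=-1/(3za_x)$ in (4.2), together with (4.4),
$$
\mathrm{Im}\,h_{xx}(iL)\le|a_x|\Big(\frac\pi2+\frac{\epsilon}{3}+\frac{9\pi}{4}\epsilon^2\Big),\qquad\epsilon=\frac{\mu_x}{|a_x|L}.
$$
Here $\epsilon<0.134$ for $e_0$ and $\epsilon<2.95$ for $e_1$, which gives $\overline{M^2\sigma v_{\rm rel}}<17$. The quartet mean thus exceeds the doublet mean by more than a factor of 7 for every such spectrum.

### 4.2 Cross sections at typical masses

A mean can be dominated by its peaks, so we now turn to individual masses. Let $\lambda(r)$ be the lowest eigenvalue of $W(r)=V(r)+\Lambda$, which is negative, and define
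$$
\Phi=\int_0^\infty\sqrt{M|\lambda(r)|}\,dr,\qquad P=\frac{\sinh(\pi k/m_W)}{\cosh(\pi k/m_W)-\cos2\Phi}.\tag{4.7}
$$

**Theorem 2.** *Fix $J$ and $k_0>0$. Let $L\to\infty$ with $v=k_0/L$, and with $D_0/L$ and $D_1$ fixed, so that the assumptions of section 2.2 hold for $L\le M\le2L$. Then, for every real 2-particle state $x$,*
$$
\frac1L\int_L^{2L}\Big|\sqrt{v\mathcal S[x]}-|x\cdot e_0|\sqrt{\pi a_0P}\Big|\,dM\to0 .\tag{4.8}
$$

*Proof.* Set $m_W=1$. We write $\langle\cdot\rangle$ for the uniform average over $[L,2L]$, and $A\lesssim B$ for $A\le cB$ with $c$ independent of $L$, $M$ and $r$. The matrix $\Lambda$ stays in a compact set, so all estimates are uniform in it.

*Step 1: the lowest level never crosses another.* In the basis of matrix entries $X_{ij}$ with $Q_i=Q_j$, the off-diagonal elements of $W(r)$ are non-positive, by (2.1) and (3.1). The $\gamma$ term connects all entries of a given charge, and $W$ exchange connects neighbouring charges. By the Perron–Frobenius theorem, the lowest eigenvalue is simple and has a positive unit eigenvector $e(r)$. By uniqueness, $e(r)$ has the symmetries of section 3.1 and so lies in our space. Also $\lambda<0$, because $s\cdot Ws=0$ and $s$ is not an eigenvector.

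Near $r=0$ the matrix $rW$ is analytic and tends to $-K$. So $r\lambda$ and $e$ are analytic there, with $r\lambda\to-a_0$ and $e(0)=e_0$. At large $r$, perturbation theory about $\Lambda-K_\gamma/r$ gives
$$
\lambda=-(K_Ws\cdot\Lambda^{-1}K_Ws)\,\frac{e^{-2r}}{r^2}\,[1+O(1/r)],\qquad e-s=O(e^{-r}).\tag{4.9}
$$
These estimates hold in a complex strip around the real axis, so they may be differentiated.

*Step 2: an approximate solution.* Put $p^2=k^2+M|\lambda|$. Let $u$ solve $u''+p^2u=0$, with $u(0)=0$ and $u\to\sin(kr+\delta_\phi)$. Appendix B shows that
$$
|u|\lesssim p^{-1/2},\qquad|u'|\lesssim p^{1/2},\qquad \frac{v\,u'(0)^2}{k^2}=\pi a_0P\,[1+o(1)].\tag{4.10}
$$
Define $b=2(W-\lambda)^{-1}e'$, with the inverse taken on $e^\perp$. It is analytic and vanishes at $r=0$, and it is $O(e^{-r})$ at infinity, as are its derivatives. Put
$$\phi=u\,e+M^{-1}u'\,b .$$
Then $\phi(0)=0$ and $\phi'(0)=u'(0)[e_0+O(1/M)]$. The terms $2u'e'$ cancel in $\mathcal L_M\phi$, leaving
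$$
F\equiv\mathcal L_M\phi=-u\,\big[e''+\lambda'b+2(\lambda-k^2/M)\,b'\big]-M^{-1}u'b'' .
$$
By (4.9) and (4.10), $|F|\lesssim L^{-1/4}r^{-3/4}e^{-r/3}$. Introduce $\omega=r^{-3/4}e^{-r/2}$ and $\|f\|_\omega^2=\int\omega|f|^2$. Then
$$
\|F/\omega\|_\omega\lesssim L^{-1/4},\qquad\|\phi\|_\omega\lesssim1 .\tag{4.11}
$$

*Step 3: bounds on average.* A small residual $F$ is not enough, because the closed channels can resonate. To control them we add an auxiliary absorption, $\mathcal L_z^\tau=\mathcal L_z-i\tau z\,\omega$ with $\tau\ge0$. This only increases the right side of (3.6), so (3.7) holds for its inverse $G^\tau_z$. Applying (3.9) to $H=z\int\bar f\cdot G_z^\tau f$ gives, for any $f$ independent of $M$,
$$
\Big\langle\mathrm{Im}\int\bar f\cdot G^\tau_Mf\Big\rangle\le5\pi\|f\|_*^2 .\tag{4.12}
$$

First take $\tau=0$ and $f=y\,\delta(r-r_0)$ with $|y|=1$. Then $\|f\|_*^2=r_0$, and the imaginary part equals $(y\cdot\psi(r_0))^2/k$. Summing over $y$ and integrating over $r_0$ gives $\langle\|\psi\|_\omega^2\rangle\lesssim1$.

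Next take $\tau>0$, and let $\Xi$ be the outgoing solution of $\mathcal L^\tau_M\Xi=0$ with $\Xi(0)=x$. It can be written as $\Xi=\chi-G^\tau_M\mathcal L^\tau_M\chi$, with $\chi=x\max(1-Lr,0)$. The source $\mathcal L_M^\tau\chi$ is a quadratic polynomial in $M/L$. Its three coefficients are independent of $M$ and obey $\|f\|_*^2\lesssim L$. Flux balance gives $\tau M\|G^\tau_Mf\|_\omega^2\le\mathrm{Im}\int\bar f\cdot G_M^\tau f$. So (4.12) yields $\langle\|\Xi\|_\omega^2\rangle\lesssim1/\tau$ for $\tau\le1$.

*Step 4: comparison.* Let $\Xi\to c_\tau e^{ikr}s$ at infinity. For $g=\psi$ or $g=\phi$, the Wronskian with $\Xi$ gives
$$
x\cdot g'(0)=c_\tau k\,e^{-i\delta_g}+\int\Xi\cdot(\mathcal L_Mg-i\tau M\omega g)\,dr .
$$
The first term has the same modulus in both cases. Therefore
$$
\big|\,|x\cdot\psi'(0)|-|x\cdot\phi'(0)|\,\big|\le\|\Xi\|_\omega\Big[\|F/\omega\|_\omega+\tau M\big(\|\psi\|_\omega+\|\phi\|_\omega\big)\Big].
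$$
Choose $\tau=L^{-5/4}$. By (4.11), step 3 and the Cauchy–Schwarz inequality, the average of the right side is $O(L^{3/8})$. Multiplying by $\sqrt v/k=O(L^{-1/2})$ and using (4.10) proves (4.8). ∎

In this limit, at all but a vanishing fraction of masses,
$$
\sigma v_{\rm rel}\simeq\frac{\pi^2\alpha_2^3}{M^2v}\,\Sigma_J^{(0)}\,P,\qquad \tanh\frac{\pi Mv}{2m_W}\le P\le\coth\frac{\pi Mv}{2m_W}.\tag{4.13}
$$
The broad resonances lie at $\Phi=\pi,2\pi,\dots$, and the splittings affect (4.13) only through $\Phi$. Since $\mathcal S[O]\propto(\mathrm{tr}\,O)^2$, eq. (3.4) also gives
$$
\frac{\sigma_{\gamma\gamma}}{\sigma_{WW}}\simeq\frac{s_W^4}{2}\Big(1+\frac3{4C}\Big)^2,\quad
\frac{\sigma_{\gamma Z}}{\sigma_{WW}}\simeq s_W^2c_W^2\Big(1-\frac{3t_W^2}{4C}\Big)^2,\quad
\frac{\sigma_{ZZ}}{\sigma_{WW}}\simeq\frac{c_W^4}{2}\Big(1+\frac{3t_W^4}{4C}\Big)^2.\tag{4.14}
$$

### 4.3 Discussion

**Growth with the multiplet.** By (4.13), at a typical common mass the rate for isospin $J'$ is at least $(\Sigma^{(0)}_{J'}/\Sigma_J^{(0)})\tanh^2(\pi Mv/2m_W)$ times the rate for $J$, up to a vanishing relative error. For the quartet and the doublet the prefactor is 225.

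The growth is faster than the unbroken-phase estimate suggests. There the singlet enters with weight $(e_0\cdot s)^2=1/2n$, whereas both theorems give it weight one. For $Mv\ll m_W$, the floor in (4.13) is $\pi^3\alpha_2^3\Sigma_J^{(0)}/(2Mm_W)$. At large $n$ this exceeds the estimate $6a_0(M/m_W)\,(\sigma v)_{\rm tree}$ of [11] by a factor of about $\pi^2n/9$.

**Dips and narrow peaks.** Since $P$ has no zeros, dips below any fixed fraction of the floor occupy a vanishing fraction of masses in the limit of Theorem 2. In the same limit $\epsilon_x\to0$. For $J\ge3/2$, the $I=1,2$ channels then keep their full mean although they vanish at typical masses. Their contribution must lie entirely in narrow peaks. It is 9% of $\Sigma_J$ for the quartet and tends to $2/7$ at large $J$.

**Photon lines.** Ref. [5] argued that large splittings remove the enhancement of $\gamma\gamma$ and $\gamma Z$, because the charged channels are closed. Equations (4.6) and (4.14) show that closure alone does not have this effect. A closed channel is empty at infinity, but not at the origin.

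## 5 Conclusion and outlook

We have obtained the dependence of the SE on the size of the multiplet in closed form for all $J$. Averaged over the mass, each attractive isospin channel has Sommerfeld factor $\pi a_I/v$, up to the error (4.1). At typical large masses only the singlet contributes, and the cross sections are given by (4.13) and (4.14).

The results have three limitations.

- The explicit error in Theorem 1 is small only for large multiplets or large masses. Below 30 TeV it orders the doublet and the quartet in the range of splittings stated above, but it does not fix their rates accurately.
- Theorem 2 is a limit with no explicit error constant. It requires $M\delta\gg m_W^2$, which perturbative scalar couplings can satisfy only moderately. Theorem 1 has no such requirement.
- We used the leading-order gauge potential and treated annihilation to first order. Higgs exchange, Sudakov logarithms and bound-state formation are omitted. So is the unitarization of resonances [19], which is expected to reduce the narrow peaks and hence the mean.

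These effects, together with the photon spectrum, must be included before the formulas are turned into H.E.S.S. or CTA limits. We claim no exclusion here.

## Appendix A The Coulomb Integrals

By scaling and complex conjugation we may take $-za_x=e^{i\vartheta}$ with $0<\vartheta<\pi$. In this appendix $c=\cos\vartheta$ and $s=\sin\vartheta=\sin\theta$. Define
$$p_j=\int r^j|u|^2,\qquad E_j=\int r^j|u'|^2,\qquad \mathcal J=\mathrm{Im}\,\bar uu' .$$
The equation $ru''=e^{i\vartheta}u$ implies
$$
r\mathcal J'=s|u|^2,\qquad\tfrac12(|u|^2)''=|u'|^2+c|u|^2/r,\qquad r(|u'|^2)'=c(|u|^2)'+2s\mathcal J .
$$
Integrating these against powers of $r$ gives
$$
E_0=c+2s^2p_0,\qquad 2E_1=cp_0+s^2p_1,\qquad E_1+cp_0=\tfrac12,\qquad E_2+cp_1=p_0 .
$$
In addition, $\mathrm{Im}(e^{-i\vartheta}\bar uu')$ equals $\vartheta$ at $r=0$ and has derivative $-s|u'|^2$, so $E_0=\vartheta/s$.

Finally $e^{i\vartheta}\int_r^\infty u=u-ru'$, so $\|u\|_*^2=2p_0+E_2$. Solving these relations,
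$$
s^5p_1=s^3-\tfrac32c\,(\vartheta-sc),\qquad s^5\|u\|_*^2=\tfrac32(\vartheta-sc)-cs^3 .
$$
The right sides have derivatives $\frac32s(\vartheta-sc)$ and $4s^4$, both positive. Both right sides equal $3\pi/2$ at $\vartheta=\pi$. This proves (4.3).

## Appendix B The Lowest Adiabatic Level

We use the Liouville–Green theorem [20]. The equation $u''+(p^2+g)u=0$ has solutions $p^{-1/2}e^{\pm i\int p}(1+\varepsilon)$, with $|\varepsilon|$ and $|\varepsilon'|/p$ at most $e^{\mathcal V}-1$, where
$$\mathcal V=\int\Big(|p^{-1/2}(p^{-1/2})''|+|g|/p\Big)dr .$$

**The value at the origin.** Let $\varphi$ be the solution with $\varphi(0)=0$ and $\varphi'(0)=1$. Let $f$ be the solution that behaves as $e^{ikr}$ at infinity. Their Wronskian is $f(0)$, and $u'(0)^2/k^2=|f(0)|^{-2}$.

Put $p_0=\sqrt{M|\lambda|}$ and define $r_*$, for large $M$, by $p_0(r_*)=1$. Near the origin, at fixed $\rho=Ma_0r$, the equation tends to $\rho\,\varphi_{\rho\rho}+\varphi=0$. Hence $Ma_0\varphi\to\sqrt\rho\,J_1(2\sqrt\rho)$.

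In the tail, (4.9) gives $p_0^2(r_*+t)\to e^{-2t}$, with an integrable majorant for $t\ge0$. The Volterra equation for $f$ then gives
$$e^{-ikr_*}f-2^{-ik}\,\Gamma(1-ik)\,J_{-ik}(e^{-t})\to0 .$$
Both limits hold together with first derivatives.

Between the points $\rho=X$ and $e^{-t}=X$, apply the theorem with $p=p_0$ and $g=k^2$. There $\mathcal V\lesssim\int(1+r^{-2})/p_0=O(X^{-1/2})$. Letting $M\to\infty$ and then $X\to\infty$, the Bessel asymptotics give in this region
$$
\varphi\simeq\frac{\cos\big(\int_0^rp_0-\frac{3\pi}4\big)}{\sqrt{\pi Ma_0\,p_0}},\qquad
f\simeq e^{ikr_*}2^{-ik}\,\Gamma(1-ik)\sqrt{\frac{2}{\pi p_0}}\cos\Big(\int_r^\infty p_0+\frac{i\pi k}2-\frac\pi4\Big).
$$
Taking the Wronskian and using $|\Gamma(1-ik)|^2=\pi k/\sinh\pi k$,
$$
|f(0)|^2=\frac{2k\,|\sin(\Phi+i\pi k/2)|^2}{\pi Ma_0\sinh\pi k}\,[1+o(1)]=\frac{v}{\pi a_0P}\,[1+o(1)].
$$
The error is relative, because the sine has modulus at least $\sinh(\pi k_0/2)$. This is the last relation in (4.10).

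**The envelope.** On $r\ge1/M$, apply the theorem with $p^2=k^2+M|\lambda|$ and $g=0$. Then $|p'|\lesssim p^2$ and
$$\mathcal V\lesssim\int_{1/M}^\infty(1+r^{-2})\,\frac{M|\lambda|}{p^3}\,dr\lesssim1 .$$
The last bound follows from $|\lambda|\simeq a_0/r$ at small $r$ and $|\lambda|'\le-|\lambda|$ at large $r$. This gives $|u|\lesssim p^{-1/2}$ and $|u'|\lesssim p^{1/2}$ for $r\ge1/M$.

On $r\le1/M$, the Volterra equation gives $|u|/r\lesssim|u'(0)|$ and $|u'|\lesssim|u'(0)|$. Since $|u'(0)|\lesssim M^{1/2}$, the same two bounds hold there.
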